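\documentclass[envcountsame,fleqn]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\AllP}{\forall\mathsf{P}}
\newcommand{\ExP}{\exists\mathsf{P}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\EXP}{\textup{EXPTIME}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator*{\opt}{opt}

\title{Quantiles in Markov Decision Processes:\\
Hard to Compute, Easy to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A quantile query asks for the least reward bound within which a Markov
decision process reaches a target with a prescribed probability. Ummels and
Baier gave exponential algorithms for three of the four types of such queries
and left their complexity open. The best lower bound known so far is
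PSPACE-hardness.

We prove that all four types are EXPTIME-complete. Hardness holds for every
fixed rational threshold strictly between $0$ and~$1$, even if all rewards
are~$1$ and all random choices are fair coin flips. In particular, no
pseudo-polynomial algorithm exists. In contrast, we show that all four types
admit a fully polynomial-time approximation scheme, which relaxes the reward
bound by a factor $1+\varepsilon$ and meets the probability threshold exactly.
\end{abstract}

\section{Introduction}

In a Markov decision process (MDP) with nonnegative rewards, the accumulated
reward typically measures a resource such as time or energy. The logic PRCTL
can state that a given amount of this resource suffices with a given
probability. A designer, however, often knows the required probability and
wants to know the amount. For instance, the \emph{quantile query}
$\AllP_{\geq0.99}(\mathit{running}\U_{\leq?}\mathit{done})$ asks for the least
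budget with which a job finishes with probability at least $0.99$ under every
scheduler. There are four types of such queries: the quantifier over schedulers
is universal or existential, and the probability bound is strict or non-strict.

Ummels and Baier~\cite{UB13} showed that queries with threshold $0$ or~$1$ can
be evaluated in polynomial time. For other thresholds, they gave exponential
algorithms for the types $\ExP_{>p}$, $\ExP_{\geq p}$ and $\AllP_{>p}$, and an
algorithm for Markov chains that uses pseudo-polynomially many arithmetic
operations. They left open both the type $\AllP_{\geq p}$ and the exact
complexity of the problem, which was known to be NP-hard~\cite{LS05}. The
algorithms were refined and implemented in~\cite{BDDKK14}, but remained
exponential.

Haase and Kiefer~\cite{HK15} raised the lower bound to PSPACE, using rewards
written in binary. They also proved \EXP-completeness when the accumulated
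reward is constrained by a Boolean combination of inequalities. The case of a
single upper bound, which corresponds to quantile queries, remained open.
Balaji et al.~\cite{BKNPS19} proved that it is \EXP-complete to decide whether
a given first action is optimal for a horizon written in binary, and asked for
the complexity of comparing the optimal expected reward with a threshold.
Meggendorfer~\cite[Remark~3]{Meg22} conjectured that the quantile problem,
known there as value-at-risk, is \EXP-complete for stochastic shortest paths.
For Markov chains, the problem lies in the counting hierarchy~\cite{HKL17}.

The obstacle to a better lower bound is one of precision. An exponentially long
computation inside an MDP typically affects a probability by a doubly
exponentially small amount. This is enough to separate two probabilities from
each other, as in~\cite{BKNPS19}. A threshold, however, has only polynomially
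many bits, so all the remaining digits of the probability must be brought under
control.

\subsubsection*{Contributions.}
First, we give an exponential algorithm for the missing type $\AllP_{\geq p}$
(Theorem~\ref{thm:upper}).

Second, we prove that all four types are \EXP-complete
(Theorem~\ref{thm:hard}). This holds for every fixed rational $p\in(0,1)$ and
for MDPs with all rewards equal to~$1$, two actions, and transition
probabilities in $\{0,\frac12,1\}$. The questions from
\cite{HK15,BKNPS19,Meg22} mentioned above are answered along the way
(Corollary~\ref{cor:others}). The proof has two new ingredients: a simulation
of Boolean circuits by maxima and averages that has no unknown additive offset,
and a way of making the MDP compute and cancel the unwanted digits of its own
reachability probability.

Third, we show that the value of every quantile query can be approximated
within a factor $1+\varepsilon$ in time polynomial in the input size and
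$1/\varepsilon$ (Theorem~\ref{thm:fptas}). Rounding is a standard technique
when the number of steps is polynomial; see~\cite{McM25} for constrained MDPs.
Here the relevant paths can be exponentially long, and rounding perturbs the
probabilities. Even a tiny perturbation can change a quantile by a large
factor, namely when the probability stays close to~$p$ over a long range of
budgets. Our main tool is a structural result about such plateaus.

\subsubsection*{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:queries} fix the notation and recall
the results we need. Section~\ref{sec:upper} completes the upper bound,
Sect.~\ref{sec:hard} proves the lower bound, and Sect.~\ref{sec:approx}
presents the approximation scheme. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

An MDP $\M$ has a finite set $S$ of states, each labelled with atomic
propositions and equipped with a nonempty finite set of enabled actions. It has
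rational transition probabilities $\delta(s,\alpha,t)$ and a reward function
$\rew\colon S\to\N$. Rational rewards reduce to this case by scaling. Numbers
are written in binary. A rational number is \emph{dyadic} if its denominator is
a power of two.

A \emph{scheduler} $\sigma$ selects enabled actions, possibly at random and
depending on the history. Together with an initial state~$s$, it induces a
probability measure $\Pr_s^\sigma$ on paths. A path $s_0s_1\ldots$ satisfies
$a\U_{\leq r}b$ if there is some $k$ such that $s_k\models b$, $s_i\models a$
for all $i<k$, and $\sum_{i<k}\rew(s_i)\leq r$. Omitting the last condition
gives $a\U b$.

The maximal and minimal probabilities of $a\U b$ are computable in polynomial
time. Each is attained, from all states simultaneously, by a memoryless
deterministic scheduler \cite[Sect.~10.6]{BK08}. These facts apply to
$a\U_{\leq r}b$ after unfolding $\M$ into \emph{configurations} $(s,t)$, where
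the integer $t\leq r$ is the remaining \emph{budget}.

\section{Quantile queries}\label{sec:queries}

A \emph{quantitative quantile query} $\varphi$ is either \emph{existential},
$\ExP_{\rhd p}(a\U_{\leq?}b)$, or \emph{universal},
$\AllP_{\rhd p}(a\U_{\leq?}b)$. Here ${\rhd}\in\{>,\geq\}$, and $p\in(0,1)$ is
rational. Let $\opt=\max$ for existential and $\opt=\min$ for universal
queries, and put
\[
V_r(s)=\opt_\sigma\Pr\nolimits_s^\sigma(a\U_{\leq r}b),\qquad
q(s)=\opt_\sigma\Pr\nolimits_s^\sigma(a\U b).
\]
The \emph{value} of $s$ is $\val_\varphi(s)=\inf\{r\in\N:V_r(s)\rhd p\}$, where
$\inf\emptyset=\infty$. Queries with the comparisons $<$ and $\leq$ have the
same values as their duals \cite[Proposition~2]{UB13}, so our results cover
them too.

The function $r\mapsto V_r(s)$ is nondecreasing and vanishes for $r<0$. For
$s\models a\wedge\neg b$, it satisfies
\begin{equation}\label{eq:bellman}
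V_r(s)=\opt_\alpha\sum_{t\in S}\delta(s,\alpha,t)\,V_{r-\rew(s)}(t).
\end{equation}
Throughout, $n=|S|$, and $m\geq2$ is a common denominator of $p$ and all
transition probabilities, chosen with polynomially many bits.

\begin{proposition}[{\cite[Sect.~5, Lemmas~8, 10 and~12]{UB13}}]\label{prop:ub}
Let $c\geq1$ be an upper bound on the rewards, and let $s\in S$.
\begin{enumerate}
\item $V_r(s)$ is computable in time polynomial in $r$ and the size of~$\M$.
\item If $k\geq1$ is an integer and $r\geq kncm^n$, then
$q(s)-V_r(s)<\mathrm{e}^{-k}$.\footnote{The exponent $n$ is misprinted as $-n$
in the statements of Lemmas~8 and~12 of the arXiv version of~\cite{UB13}.}
\item If $\varphi=\ExP_{\geq p}(a\U_{\leq?}b)$ and $p=q(s)$, then
$\val_\varphi(s)\leq nc$ or $\val_\varphi(s)=\infty$.
\end{enumerate}
\end{proposition}

\section{Evaluating quantitative queries}\label{sec:upper}

The case left open in~\cite{UB13} is $\varphi=\AllP_{\geq p}(a\U_{\leq?}b)$
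with $p=q(s)$. For this query, let $S_?$ be the set of states $u$ with
$u\not\models b$ and $q(u)>0$. The \emph{slack} of an action $\alpha$ at
$u\in S_?$ is $\sum_t\delta(u,\alpha,t)q(t)-q(u)\geq0$. Let $H$ be the graph on
$S_?$ with an edge from $u$ to $t$ whenever $\delta(u,\alpha,t)>0$ for some
action $\alpha$ of slack~$0$. Let $k\geq1$ be the least integer such that every
positive slack is at least $\mathrm{e}^{-k}$. Since the numbers $q(u)$ have
polynomially many bits, $k$ is polynomially bounded.

\begin{lemma}\label{lem:boundary}
Let $\varphi=\AllP_{\geq p}(a\U_{\leq?}b)$ and $p=q(s)$. If a cycle of positive
reward is reachable from $s$ in~$H$, then $\val_\varphi(s)=\infty$. Otherwise,
$\val_\varphi(s)\leq nc+kncm^n$.
\end{lemma}

\begin{proof}
Suppose that such a cycle is reachable, and let $r\in\N$. Take a path in $H$
from~$s$ whose reward, excluding its last state, exceeds~$r$. Consider the
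scheduler that plays the actions of slack~$0$ witnessing this path for as long
as the run follows it, and afterwards minimises the probability of $a\U b$. It
satisfies $a\U b$ with probability $q(s)$, and with positive probability it does
so only after exceeding~$r$. Hence $V_r(s)<p$.

Now suppose that there is no such cycle. Then every path in $H$ from $s$ has
reward at most $nc$. Put $r_0=kncm^n$ and fix a deterministic scheduler. Let
$T$ be the first time at which the run is outside $S_?$ or an action of positive
slack is chosen. After any history in $S_?$, the run eventually leaves $S_?$
with probability at least $\min_{u\in S_?}q(u)>0$. By L\'evy's zero-one law,
$T$ is almost surely finite. Up to time~$T$, the sequence $q(s_i)$ is a bounded
martingale, so $\mathbb{E}\,q(s_T)=q(s)$.

It suffices to show that, given the history up to~$T$, the probability of
$a\U_{\leq nc+r_0}b$ is at least $q(s_T)$. This is clear if $s_T\notin S_?$.
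Otherwise, an action $\alpha$ of positive slack is chosen, and a budget of at
least $r_0$ remains after leaving~$s_T$. By Proposition~\ref{prop:ub}, the
probability in question is at least
$\sum_t\delta(s_T,\alpha,t)q(t)-\mathrm{e}^{-k}\geq q(s_T)$.
\qed
\end{proof}

\begin{theorem}\label{thm:upper}
Given $\M$, $s$ and a quantitative query~$\varphi$, one can compute in
polynomial time an integer $B\geq1$ such that $\val_\varphi(s)\leq B$ or
$\val_\varphi(s)=\infty$. Hence all quantitative queries can be evaluated in
exponential time. For queries of type $\AllP_{\geq p}$, finiteness of the value
is decidable in polynomial time.
\end{theorem}

\begin{proof}
If $q(s)\rhd p$ fails, the value is infinite. If $q(s)>p$, the value is finite,
and Proposition~\ref{prop:ub}(2) provides~$B$ because $q(s)-p$ has polynomially
many bits. In the remaining case, $q(s)=p$ and the bound is non-strict, so
Proposition~\ref{prop:ub}(3) or Lemma~\ref{lem:boundary} applies. The condition
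in Lemma~\ref{lem:boundary} can be checked in polynomial time. To evaluate the
query, compute $V_r(s)$ for all $r\leq B$.
\qed
\end{proof}

\section{Hardness of quantitative queries}\label{sec:hard}

Fix a language $L\in\EXP$ and an input word~$\omega$. We may assume that
$\omega$ is long, since finitely many inputs can be handled by a table. The
standard tableau construction \cite[Chapters~8 and~20]{Pap94} yields a circuit
with gates $1,\dots,G$ that has the following properties.
\begin{itemize}
\item $G$ is a power of two, computable in polynomial time, with
$2^{|\omega|}\leq G\leq2^{\mathrm{poly}(|\omega|)}$.
\item Each gate is the NOR of at most two earlier gates. A gate without inputs
is true.
\item The relation $i\to k$, meaning that $i$ is an input of~$k$, is decidable
from $\omega,i,k$ in polynomial time.
\item Gate $G$ is true if and only if $\omega\in L$.
\end{itemize}
We turn this circuit first into a program, then into a recurrence of polynomial
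size, and finally into an MDP.

\subsection{Programs with maxima and averages}

A \emph{program} works on a fixed number of real registers. Three of them are
read-only and hold $-1$, $0$ and~$1$, and the others are initially~$0$. The
program is a finite sequence of instructions
\[
X\leftarrow(Y+Z)/2\qquad\text{or}\qquad X\leftarrow\max(Y,Z).
\]
These include copying and doing nothing, and all contents stay in $[-1,1]$. A
program that depends on $\omega$ is \emph{uniform} if its $t$-th instruction can
be computed from $\omega$ and $t$ in time polynomial in~$|\omega|$.

If $c=0.c_1\ldots c_N$ in binary, then
\[
\mix_c(X,Y)=(1-c)X+cY
\]
can be computed by $N+1$ instructions. Copy $X$ to a scratch register. Then, for
$j=N,\dots,1$, average this register with $Y$ if $c_j=1$ and with $X$ otherwise.

A program can compute only convex monotone functions of its registers. Balaji
et al.~\cite{BKNPS19} circumvent this with an offset that depends on the
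computation, which prevents a comparison with a constant. We instead store a
number $y$ as the pair $-y^2$, $-(y-1)^2$. From this pair we can compute
$-(y-c)^2$ for any given~$c$, and a maximum then selects the point $c$ nearest
to~$y$. The use of a parabola is familiar from Voronoi diagrams~\cite{ES86} and
from Yarotsky's piecewise linear approximation of squaring~\cite{Yar17}. Storing
data in well-separated digits follows~\cite{SS95}.

\begin{lemma}\label{lem:circuit}
There is a uniform program of length $O(G^2)$ that computes a number $\zeta$
with $\zeta\geq2^{-7G}$ if $\omega\in L$ and $\zeta\leq-2^{-7G}$ otherwise.
\end{lemma}

\begin{proof}
For $i\leq k\leq G$, let $n_{i,k}\in\{0,1,2\}$ be the number of true gates $j<i$
with $j\to k$. Thus gate $i$ is true if and only if $n_{i,i}=0$. Define
\begin{align*}
y_i&=\sum_{k=i}^G(4-2n_{i,k})\,8^{-(k-i+1)},\\
c_{i,0}&=\tfrac48+\sum_{k:\,i\to k}2\cdot8^{-(k-i+1)},\qquad
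c_{i,1}=\tfrac28,\qquad c_{i,2}=0.
\end{align*}
For $i<G$ and $d=n_{i,i}$, we have $y_{i+1}=8(y_i-c_{i,d})\in[0,1]$. Hence, for
$j\in\{0,1\}$, the point $c_{i,d}+j/8$ is within $1/8$ of~$y_i$. The three
points $c_{i,d'}+j/8$ are at least $1/4$ apart, so it is a nearest one.
Therefore
\begin{equation}\label{eq:step}
\max_{d'\in\{0,1,2\}}-(y_i-c_{i,d'}-j/8)^2=-\tfrac1{64}(y_{i+1}-j)^2
\qquad(j=0,1).
\end{equation}

At the start of round~$i$, three registers will hold
\[
U=u_i:=2^{-7(i-1)},\qquad A_0=-u_iy_i^2,\qquad A_1=-u_i(y_i-1)^2.
\]
All $G$ octal digits of $y_1$ equal~$4$, so we can initialise $U=1$,
$A_0=\mix_{y_1}(0,\mix_{y_1}(0,-1))$ and
$A_1=\mix_{y_1}(\mix_{y_1}(-1,0),0)$.

The identity $(1-c)y^2+c(y-1)^2=(y-c)^2+c(1-c)$ gives
\[
\tfrac12\bigl(\mix_c(A_0,A_1)+\mix_c(\mix_c(0,U),0)\bigr)
=-\tfrac12u_i(y_i-c)^2.
\]
In round $i<G$, we evaluate the left-hand side for the six numbers
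$c=c_{i,d'}+j/8$, which lie in $[0,1)$ and have at most $3G$ binary digits. For
each~$j$, we assign the maximum over $d'$ to~$A_j$. We also halve $U$ seven
times. By~\eqref{eq:step}, this restores the invariant.

Finally, $y_G=\frac12$ if gate $G$ is true, and $y_G\in\{\frac14,0\}$ otherwise.
Hence $\zeta=(A_1+U/2)/2$ equals $u_G/8$ in the first case and is at most
$-u_G/32$ in the second.

The program consists of nested loops with bodies of fixed length. Each
instruction depends only on its position and on at most one digit of $y_1$ or of
some $c_{i,d'}+j/8$. Such a digit is computable in polynomial time, so the
program is uniform.
\qed
\end{proof}

We also need to sum a series to exponentially many digits.

\begin{lemma}\label{lem:series}
Let $a_0,a_1,\ldots\in[0,\frac14]$, $E=\sum_{k\geq0}a_0\cdots a_{k-1}$ and
$N\geq1$. A program of length $O(N^2)$ replaces the content $u$ of a register by
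a number within $2^{-N}$ of $uE/2$. Each instruction is determined by its
position and at most one binary digit of one of $2a_0,\dots,2a_{N-1}$.
\end{lemma}

\begin{proof}
We use Horner's rule. Let $c_j$ be $2a_j$ truncated to $N$ binary digits. Put
$h_N=0$ and $h_j=(u+\mix_{c_j}(0,h_{j+1}))/2$ for $j=N-1,\dots,0$. The numbers
$h_j^*=\frac u2\sum_{k\geq j}a_j\cdots a_{k-1}$ satisfy $|h_j^*|\leq\frac23$ and
$h_j^*=(u+2a_jh_{j+1}^*)/2$. Thus
$|h_j-h_j^*|\leq2^{-N-1}+\frac14|h_{j+1}-h_{j+1}^*|$, which gives
$|h_0-uE/2|\leq\frac23(2^{-N}+4^{-N})\leq2^{-N}$.
\qed
\end{proof}

\subsection{Clocking a program}

A \emph{system} has a finite set $I$ of variables. Each $i\in I$ has a dyadic
initial value $x_0(i)\in[-1,1]$ and a nonempty list $\mathcal{P}_i$ of dyadic
probability distributions on~$I$. The system evolves by
\[
x_{t+1}(i)=\max_{P\in\mathcal{P}_i}\sum_{j\in I}P(j)\,x_t(j).
\]
Constants are available as variables that copy themselves. A system applies the
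same rule at every step, so it needs a clock in order to run a program. We use
cycles of prime lengths, as in~\cite{SM73}.

\begin{lemma}\label{lem:clock}
There is a polynomial $Q$ with the following property. Suppose we are given a
Boolean circuit of size at most $\ell$ that maps each $t<R=2^\rho$, where
$1\leq\rho\leq\ell$, to the $t$-th instruction of a program of length~$R$.
Suppose we are also given a register, with final content~$y$, and a dyadic
number $0<\kappa\leq2^{-Q(\ell)}$. Then we can compute in polynomial time a
system with a variable $i^*$ such that
\[
x_R(i^*)=\kappa\mu^Ry,\qquad\text{where }\mu=1-\tfrac1{4R}.
\]
\end{lemma}

\begin{proof}
A number $t<R$ can be recovered in polynomial time from its residues modulo the
first $\rho$ primes. Hence we can construct a circuit of size polynomial
in~$\ell$ whose inputs are the statements $t\equiv j\pmod\pi$, for these primes
$\pi$, and their negations. For each of the finitely many instructions~$\iota$,
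it has an output $o_\iota$ which, for $t<R$, tells whether the $t$-th
instruction is~$\iota$. By De Morgan's laws, we may assume that it has only
binary AND and OR gates. By inserting copies, we may assume that it has layers
$0,\dots,d$, with the inputs in layer~$0$, the outputs in layer~$d$, and wires
only between consecutive layers. Choose $Q$ so that
$2^{-Q(\ell)}\leq2^{-d}/(8R)$.

We introduce a variable for each node. For a node in layer~$k$, its value at
time~$t$ will be $0$ if the node is true on the residues of $t+d-k$, and
$-2^{-k}$ otherwise. The initial values are chosen accordingly. The input for
$(\pi,j)$ copies the input for $(\pi,j-1\bmod\pi)$, and likewise for the
negations. A gate in layer $k$ with arguments $v,v'$ is updated to
\[
\max(v/2,v'/2)\ \text{ for OR},\qquad
\max((v+v')/2,-2^{-k})\ \text{ for AND}.
\]
These rules preserve the invariant. So for $t<R$, we have $x_t(o_\iota)=0$ if
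$\iota$ is the $t$-th instruction, and $x_t(o_\iota)=-2^{-d}$ otherwise.

Next we introduce a variable for each register~$X$, initialised to $\kappa$
times its initial content. Let $F_{\iota,X}$ be the content of $X$ after
executing~$\iota$, as a function of the contents before. We use the rule
\[
x_{t+1}(X)=\max_\iota\bigl(\mu F_{\iota,X}(x_t)+(1-\mu)\,x_t(o_\iota)\bigr),
\]
which has the required form. We claim that, for $t\leq R$, $x_t(X)$ is
$\kappa\mu^t$ times the content of $X$ after $t$ instructions. If this holds at
time $t<R$, then the term of the $t$-th instruction is at least~$-\kappa$. Every
other term is at most $\kappa-2^{-d}/(4R)\leq-\kappa$. As $F_{\iota,X}$ is
positively homogeneous, the claim holds at time $t+1$.
\qed
\end{proof}

\subsection{From systems to quantile queries}

The values of a system may oscillate, whereas $V_r$ is nondecreasing in~$r$. To
reconcile the two, we let every state leak to the target with a small
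probability~$\theta$; a related leak is used in~\cite{HK15}. This introduces a
term $(1-\theta)^R$ with exponentially many digits, which is far larger than the
signal~$\zeta$. The threshold will account for its first-order part, and the
program will compute and cancel the rest.

Fix a quantifier. Put $\chi=1$ if it is existential and $\chi=-1$ if it is
universal. Let $R=G^3=2^\rho$.

\begin{lemma}\label{lem:mdp}
One can compute in polynomial time an MDP with dyadic transition probabilities
and all rewards~$1$, a state~$i^*$, and a dyadic $\beta\in(0,1)$, such that
$V_{R+1}(i^*)-(1-\beta)$ has the sign of $\chi\zeta$ and absolute value at least
$2^{-9G}$. In this MDP, all states satisfy~$a$, and every scheduler reaches the
unique $b$-state almost surely.
\end{lemma}

\begin{proof}
Let $\theta=2^{-e}$, where $2\rho+5\leq e\leq G/2$ will be fixed below. Put
$\lambda=1-\theta$, and let $\mu$ be as in Lemma~\ref{lem:clock}. The binomial
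series $(1-x)^{-R}=\sum_k\binom{R+k-1}{k}x^k$ gives
\begin{equation}\label{eq:series}
\mu^{-R}=E_1,\qquad\lambda^{-R}=1+R\theta+\tbinom{R+1}{2}\theta^2E_2,
\end{equation}
where $E_1$ and $E_2$ are series as in Lemma~\ref{lem:series}, with ratios
\[
a_j=\frac{R+j}{4R(j+1)}\qquad\text{and}\qquad a_j=\frac{(R+j+2)\,\theta}{j+3},
\]
respectively. All these ratios lie in $[0,\frac14]$.

\emph{The program.} First compute $\zeta$ by Lemma~\ref{lem:circuit}. Starting
from $-\chi$, apply Lemma~\ref{lem:series} to $E_1$ and then to $E_2$, with
$N=8G$. The result is within $2\cdot2^{-8G}$ of $-\chi E_1E_2/4$. Averaging it
with $\zeta$ yields
\begin{equation}\label{eq:output}
y=\zeta/2-\chi E_1E_2/8+\eta,\qquad|\eta|\leq2^{-8G}.
\end{equation}
The program has length $O(G^2)$, and we pad it to length~$R$.

A given binary digit of a fraction can be computed in polynomial time by modular
exponentiation, and the factor $\theta$ merely shifts the digits by $e$ places.
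So the $t$-th instruction is computable in polynomial time from $\omega$, $t$
and the binary representation of~$e$. It follows that the program is described
by a circuit whose size is bounded by some $\ell=\mathrm{poly}(|\omega|)$,
$\ell\geq\rho$, \emph{independent of~$e$}. We may therefore set
$e=Q(\ell)+2\rho+5$, which is at most $G/2$ for long~$\omega$. Define the dyadic
numbers
\[
\beta=1-(R+\tfrac12)\theta,\qquad z=\beta(1+R\theta),\qquad
\kappa=16\beta R(R+1)\theta.
\]
Then $16\theta\leq\kappa\leq32R^2\theta=2^{-Q(\ell)}$, so Lemma~\ref{lem:clock}
provides a system with $x_R(i^*)=\kappa\mu^Ry$. Moreover,
\[
1-z=\theta/2+R(R+\tfrac12)\theta^2\in[\theta/2,\,3\theta/4].
\]

\emph{The MDP.} The states are the variables of the system and two further
states, $\mathit{wait}$ and $\mathit{goal}$. Both of these move to
$\mathit{goal}$ with probability~$1$, and $\mathit{goal}$ is the only $b$-state.
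For $i\in I$, put $g_i=1-z+\chi\theta x_0(i)/4\in[0,\theta]$. Each
$P\in\mathcal{P}_i$ is an action at~$i$. It leads to $j\in I$ with probability
$\lambda P(j)$, to $\mathit{goal}$ with probability~$g_i$, and to
$\mathit{wait}$ with probability $\theta-g_i$. Clearly, every scheduler reaches
$\mathit{goal}$ almost surely.

We have $V_1(i)=g_i$, and $V_{t+1}(i)=\theta+\lambda\opt_P\sum_jP(j)V_t(j)$ for
$t\geq1$. For either quantifier, induction gives
\[
V_{t+1}(i)=1-\lambda^t\bigl(z-\chi\theta\,x_t(i)/4\bigr)\qquad(t\geq0).
\]
By \eqref{eq:series} and the choice of $z$ and~$\kappa$, we have
$\beta\lambda^{-R}-z=\theta\kappa E_2/32$. Using \eqref{eq:output} and
$\mu^RE_1=1$, we obtain
\begin{align*}
V_{R+1}(i^*)-(1-\beta)
&=\lambda^R\bigl(\theta\kappa E_2/32+\chi\theta\kappa\mu^Ry/4\bigr)\\
&=\chi\,(\theta\kappa/4)\,(\lambda\mu)^R\,(\zeta/2+\eta).
\end{align*}
Here $\zeta/2+\eta$ has the sign of $\zeta$ and absolute value at least
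$2^{-8G}$. Finally, $(\lambda\mu)^R\geq\frac12$ and
$\theta\kappa/4\geq4\theta^2\geq4\cdot2^{-G}$.
\qed
\end{proof}

\begin{theorem}\label{thm:hard}
Fix a quantitative quantile query $\varphi$ of any of the four types, with any
rational threshold $p\in(0,1)$. Given $\M$, $s$ and $r$ in binary, it is
\EXP-complete to decide whether $\val_\varphi(s)\leq r$. This holds even if all
rewards are~$1$, at most two actions are enabled in each state, and all
transition probabilities lie in $\{0,\frac12,1\}$.
\end{theorem}

\begin{proof}
Membership follows from Proposition~\ref{prop:ub}(1). For hardness, we modify
the MDP of Lemma~\ref{lem:mdp}. All new states have reward~$1$ and satisfy
$a\wedge\neg b$.

First, we replace each step by exactly $J$ steps, for a suitable polynomially
bounded~$J$. The action is selected in a binary tree of fixed depth. The
successor is then selected by reading a fixed number of fair coin flips as a
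binary fraction and comparing it with the cumulative probabilities of the
action. After each flip, either the successor is determined or the digits read
so far are a prefix of one of these cumulative probabilities. So polynomially
many states suffice. The old value $V_{R+1}(i^*)$ is the new value
$V_{J(R+1)}(i^*)$.

Second, we adjust the threshold. Fix $j$ with $2^{-j}<\min(p,1-p)$, and define
the rational number $p'=u/v\in(0,1)$ by
\[
2^{-j}(1-\beta)+(1-2^{-j})\,p'=p.
\]
A new initial state $s$ flips $j$ coins and enters $i^*$ if all show heads.
Otherwise it enters a gadget that repeatedly draws a number $k$ with
$J'=\lceil\log_2v\rceil$ bits. The gadget moves to $\mathit{goal}$ if $k<u$,
moves to an absorbing state if $u\leq k<v$, and draws again otherwise. It has
polynomial size, as above. With any budget of at least~$R$, its probability of
reaching $\mathit{goal}$ is within $2^{-\lfloor R/J'\rfloor}$ of~$p'$. For long
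$\omega$, this error is less than $2^{-j-9G}$.

Put $r=j+J(R+1)$. Then $V_r(s)-p$ is nonzero and has the sign of $\chi\zeta$.
So, for both choices of~$\rhd$, the condition $\val_\varphi(s)\leq r$ is
equivalent to $\omega\in L$ if $\varphi$ is existential, and to $\omega\notin L$
if $\varphi$ is universal. As \EXP\ is closed under complement, the theorem
follows.
\qed
\end{proof}

Since $\mathrm{P}\neq\EXP$, quantile queries on MDPs cannot be evaluated in
pseudo-polynomial time. The theorem also shows that checking a single
step-bounded PCTL formula is \EXP-complete when the bound is written in binary.

\begin{corollary}\label{cor:others}
The following problems are \EXP-complete.
\begin{enumerate}
\item Given an MDP in which every scheduler reaches the target almost surely,
a bound~$r$ and a threshold~$p$, can the target be reached with reward at most
$r$ with probability at least~$p$? This is the cost problem for atomic formulas
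of~\cite{HK15} and the value-at-risk problem of~\cite{Meg22}.
\item Given an MDP with rational rewards on state-action pairs, a horizon in
binary and a threshold, does the optimal expected reward reach the threshold?
This is the problem posed in~\cite{BKNPS19}. It is hard for every fixed rational
discount factor $\gamma\in(0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both problems are solved in exponential time by unfolding. Hardness of the first
is Lemma~\ref{lem:mdp} with $\chi=1$, where the reward of $\mathit{goal}$ may be
set to~$0$. For the second, apply Lemma~\ref{lem:clock} to the program of
Lemma~\ref{lem:circuit}, padded to length~$R$. View the resulting system as an
MDP, and give action $P$ at $i$ the reward $\gamma\sum_jP(j)x_0(j)-x_0(i)$. By
induction, the optimal expected reward for horizon $t$ is
$\gamma^tx_t(i)-x_0(i)$. For $t=R$ and $i=i^*$, it reaches $-x_0(i^*)$ if and
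only if $\omega\in L$.
\qed
\end{proof}

\section{Approximating quantitative queries}\label{sec:approx}

Fix $\M$, a state~$s$, a query $\varphi$ and integers $r,\ell\geq1$. We design a
\emph{gap test} that accepts if $\val_\varphi(s)\leq r$ and rejects if
$\val_\varphi(s)>(1+4/\ell)r$. After multiplying $r$ and all rewards by~$\ell$,
we may assume that $r=\ell w$ for an integer $w\geq1$. All configurations below
have budget at most $r+4w=(\ell+4)w$. We use the parameters
\begin{gather*}
K=n(\ell+5),\qquad N=K+n(K+1),\qquad\gamma=m^{-6N},\\
h=4(\ell+3)\lceil\log_2(3/\gamma)\rceil,\qquad g=w/h.
\end{gather*}
Note that $h$ is polynomial in $\ell$ and the input size, and that
$(N+n)g\leq w$.

\subsection{Rounding rewards}

We round rewards to multiples of~$g$ in three ways: down, up, or randomly. In
the last case, as in~\cite{RT87}, each visit to a state~$u$ independently
chooses one of the two nearest multiples, with mean $\rew(u)$. For
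$t\leq r+4w$, let $\M_t^\downarrow$, $\M_t^\uparrow$ and $\M_t^\sim$ be the
products of $\M$ with a counter for the accumulated rounded reward. When the
counter exceeds~$t$, the product moves to an absorbing state without labels. All
other states keep their labels and their \emph{original} rewards. These MDPs
have $O(nh\ell)$ states.

Let $W$ and $W^\uparrow$ be the optimal probabilities of $a\U b$ from $(s,0)$ in
$\M_{r+2w}^\sim$ and $\M_{r+w}^\uparrow$, respectively. Both are computable in
time polynomial in $\ell$ and the input size. Clearly,
$W^\uparrow\leq V_{r+w}(s)$.

\begin{lemma}\label{lem:round}
$V_{r+w}(s)-\gamma/3\leq W\leq V_{r+3w}(s)+\gamma/3$.
\end{lemma}

\begin{proof}
A scheduler that observes the random rounding is a randomised scheduler of~$\M$,
and every scheduler of $\M$ is of this kind. So it suffices to compare the
probabilities under each such scheduler. Let $C_k$ and $C_k'$ be the true and
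the rounded reward after $k$ steps, in units of~$g$.

For $|z|\leq1$, we have $\mathrm{e}^z-1\leq z+z^2$. Hence a random rounding $c'$
of a number $c\geq0$ to an integer satisfies
$\mathbb{E}\,\mathrm{e}^{zc'}\leq\mathrm{e}^{(z+z^2)c}$. It follows that
$Z_k(z)=\exp(zC_k'-(z+z^2)C_k)$ is a nonnegative supermartingale that starts
at~$1$.

Let $z=1/(2(\ell+3))$. If $C_k\leq(\ell+1)h$ and $C_k'>(\ell+2)h$, then
$\ln Z_k(z)\geq zh-z^2(\ell+3)h=zh/2$. If $C_k'\leq(\ell+2)h$ and
$C_k>(\ell+3)h$, the same bound holds for $\ln Z_k(-z)$. By the maximal
inequality for nonnegative supermartingales, each of these two events occurs for
some $k$ with probability at most $\mathrm{e}^{-zh/2}\leq\gamma/3$. Taking $k$
to be the first visit to a $b$-state proves both inequalities.
\qed
\end{proof}

\subsection{Plateaus}

Lemma~\ref{lem:round} yields the gap test unless $V_t(s)$ stays within about
$\gamma$ of $p$ over a range of budgets of length~$w$. We show that on such a
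plateau, an optimal scheduler can be folded into a small Markov chain whose
value is exactly~$p$. These chains occur only in the analysis.

For a configuration $x=(u,t)$, write $V(x)=V_t(u)$, and call $\rew(u)$ its
reward. We call $x$ \emph{won} if $u\models b$ and $t\geq0$, \emph{lost} if
$V(x)=0$, and \emph{live} otherwise. For existential queries, the \emph{normal
form} of a live configuration $(u,t)$ is $(u,t')$, where $t'$ is least with
$V_{t'}(u)=V_t(u)$. In all other cases, a configuration is its own normal form.
Define
\[
D(u,t)=\begin{cases}
V_{t+w}(u)-V_t(u)&\text{if $\varphi$ is existential,}\\
V_t(u)-V_{t-w}(u)&\text{if $\varphi$ is universal.}
\end{cases}
\]
We have $D\geq0$, and passing to the normal form does not increase~$D$.

Fix a memoryless deterministic scheduler $\sigma$ on configurations that is
optimal from all of them. The \emph{successors} of a live configuration
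$x=(u,t)$ are the normal forms of the pairs $(u',t-\rew(u))$ with
$\delta(u,\sigma(x),u')>0$, taken with these probabilities. Then $V(x)$ is the
mean of $V$ over the successors. Moreover, $D(x)$ is at least the mean of $D$
over the successors, as we see by using the action $\sigma(x)$ in
\eqref{eq:bellman} at budget $t+w$ or $t-w$, respectively. Hence
\begin{equation}\label{eq:flat}
D(y)\leq m\,D(x)\qquad\text{for every successor $y$ of $x$.}
\end{equation}

We say that $(u,t')$ \emph{covers} $(u,t)$ if $t\leq t'\leq t+w$. A set $X$ of
live configurations in normal form is \emph{rooted} at $x_0\in X$ if all its
elements are reachable from $x_0$ by successor steps within~$X$. A
\emph{folding} consists of a rooted set $X$ with $|X|\leq N$ and a map~$f$. The
map sends each live successor of an element of~$X$ to an element of $X$ that
covers it, and it fixes those successors that lie in~$X$.

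A folding defines a Markov chain. From $x\in X$, draw a successor~$y$. If $y$ is
live, move to $f(y)$; otherwise stop in~$y$. Let $v(x)$ be the probability of
stopping in a won configuration. A scheduler of $\M$ can simulate this chain by
keeping its current configuration in memory.

\begin{lemma}\label{lem:cover}
Every rooted set $X_0$ can be extended to a rooted set that covers all its live
successors by adding at most $K$ configurations, none of which is covered
by~$X_0$.
\end{lemma}

\begin{proof}
As long as there is an uncovered live successor, add one with the largest
budget. Successor steps never increase the budget, so the budgets of the added
configurations do not increase. Thus two added configurations with the same
state have budgets that differ by more than~$w$. As these budgets lie in
$[0,(\ell+4)w]$, at most $\ell+5$ configurations are added per state.
\qed
\end{proof}

\begin{lemma}\label{lem:fold}
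In every folding, $v(x)\geq V(x)$ for all $x\in X$. If the root $x_0$ satisfies
$D(x_0)\leq\gamma$ and $|V(x_0)-p|\leq\gamma$, then $v(x_0)=p$.
\end{lemma}

\begin{proof}
Call $V(f(y))-V(y)\geq0$ the \emph{gain} of a step that draws the live
successor~$y$. A stopping step has gain~$0$. The expected change of $V$ in one
step equals the expected gain.

We first show that the chain stops almost surely. Otherwise it has a bottom
strongly connected component $Y\subseteq X$. If $\varphi$ is universal, then
simulating the chain from $Y$ avoids $b$ forever, which contradicts $V>0$
on~$Y$. Let $\varphi$ be existential. By the maximum principle, $V$ is constant
on~$Y$, so all gains in $Y$ vanish. Since $f(y)$ is in normal form, a zero gain
forces $f(y)=y$. Thus budgets never increase in~$Y$, and hence are constant. So
neither $f$ nor normalisation has any effect in~$Y$, and $\sigma$ itself stays
in $Y$ forever. This contradicts its optimality.

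It follows that $v(x)-V(x)$ is the expected total gain from~$x$, which is
nonnegative.

Now let $x_0$ be as in the statement. The gain of a step that draws $y$ is at
most $D(y)$ in the existential case and at most $D(f(y))$ in the universal case.
Both $y$ and $f(y)$ are reachable from $x_0$ in at most $N$ successor steps. By
\eqref{eq:flat}, every gain is therefore at most $m^N\gamma$. From every element
of~$X$, the chain stops within $N$ steps with probability at least $m^{-N}$, so
its expected length is at most $Nm^N$. Hence
\[
|v(x_0)-p|\leq(Nm^{2N}+1)\gamma\leq m^{-3N}.
\]
On the other hand, let $P$ be the transition matrix of the chain on~$X$, and let
$I$ be the identity matrix. By Cramer's rule, $v(x_0)$ is a fraction with
denominator $|\det(m(I-P))|\leq(2m)^N\leq m^{2N}$. If it differed from~$p$, the
difference would be at least $m^{-2N-1}>m^{-3N}$.
\qed
\end{proof}

\begin{lemma}\label{lem:above}
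If $p\leq V_r(s)$ and $V_{r+w}(s)\leq p+\gamma$, then $V_r(s)=p$. If moreover
$\varphi$ is existential, then $W^\uparrow\geq p$.
\end{lemma}

\begin{proof}
Let $x_0$ be the normal form of $(s,r)$ if $\varphi$ is existential, and let
$x_0=(s,r+w)$ otherwise. It is live because $0<p\leq V(x_0)\leq p+\gamma<1$.
Lemma~\ref{lem:cover} with $X_0=\{x_0\}$ gives a folding, and
Lemma~\ref{lem:fold} gives $p\leq V_r(s)\leq V(x_0)\leq v(x_0)=p$.

In particular, the expected total gain is~$0$, so every gain is~$0$. In the
existential case, this means that $f$ is the identity. Each step of the chain
then lowers the budget by at least the reward earned. A run that stops in a won
configuration therefore has reward at most~$r$, and it visits each configuration
of positive reward at most once. Its rounded-up reward is at most
$r+Ng\leq r+w$. Simulating the chain shows that $W^\uparrow\geq v(x_0)=p$.
\qed
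\end{proof}

For the type $\AllP_{\geq p}$, we must also detect a plateau that lies just
below~$p$.

\begin{lemma}\label{lem:below}
Let $\varphi=\AllP_{\geq p}(a\U_{\leq?}b)$. If $p-\gamma\leq V_{r+3w}(s)$ and
$V_{r+4w}(s)<p$, then the value of $(s,0)$ in $\M_{r+3w}^\downarrow$ with
respect to $\varphi$ is infinite.
\end{lemma}

\begin{proof}
Put $t_0=r+4w$ and $x_0=(s,t_0)$. This configuration is live, and it satisfies
the hypotheses of Lemma~\ref{lem:fold}. We first construct a Markov chain on
configurations, starting in~$x_0$, with the following properties.
\begin{enumerate}
\item[(i)] For every $B\in\N$, the probability of stopping in a won
configuration with accumulated reward at most $B$ is less than~$p$.
\item[(ii)] A path from $x_0$ without repetitions contains at most $N$ live
configurations of positive reward.
\end{enumerate}

Suppose that every sequence of successor steps from $x_0$ contains at most $K$
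live configurations of positive reward. Then we take the chain of successor
steps itself. It stops in a won configuration with probability $V(x_0)<p$.

Otherwise, take a shortest sequence $x_0x_1\ldots$ of successor steps that
contains $K+1$ live configurations of positive reward. It has no repetitions and
exactly $K+1$ different budgets, so it has at most $n(K+1)$ elements. By the
pigeonhole principle, two of its configurations of positive reward, say $x_i$
and $x_j$ with $i<j$, agree in their state and in $\lfloor t/w\rfloor$, where
$t$ is their budget. Thus $x_i$ covers~$x_j$. Extend $\{x_0,\dots,x_{j-1}\}$ by
Lemma~\ref{lem:cover}, which does not add~$x_j$, and choose $f(x_j)=x_i$. This
gives a folding, so (ii) holds. Its chain has a reachable cycle of positive
reward through~$x_i$. By Lemma~\ref{lem:fold}, $v(x_i)>0$ and $v(x_0)=p$. Hence
runs of arbitrarily large reward contribute to $v(x_0)$, which proves~(i).

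Next we define a memoryless scheduler $\tau$ for use in lost configurations. Let
$d(u)=\inf\{t\in\N:V_t(u)>0\}$. Every state $u\models a\wedge\neg b$ has an
action $\tau(u)$ such that $d(u)\leq\rew(u)+d(u')$ whenever
$\delta(u,\tau(u),u')>0$. To see this, take an action that is optimal in
\eqref{eq:bellman} at budget $d(u)-1$, or at infinitely many positive budgets if
$d(u)=\infty$. Under~$\tau$, every path from $u$ that satisfies $a\U b$ earns
reward at least $d(u)$ before reaching~$b$. This applies also to the path
obtained by erasing cycles, which has at most $n$ states. So the rounded-down
reward of the original path is at least $d(u)-ng$.

Consider the scheduler that simulates the chain and switches to $\tau$ in a lost
configuration $(u,t)$. Each step of the chain lowers the budget by at most the
reward earned. Thus every path of the chain from $x_0$ to $(u,t)$ has reward at
least $t_0-t$. Erasing cycles and using (ii), we see that its rounded-down reward
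is at least $t_0-t-Ng$. Since $d(u)>t$, a run that passes through $(u,t)$ and
satisfies $a\U b$ has rounded-down reward greater than $t_0-(N+n)g\geq r+3w$. In
$\M_{r+3w}^\downarrow$, such a run enters the absorbing state before
reaching~$b$.

So in $\M_{r+3w}^\downarrow$, this scheduler satisfies $a\U_{\leq B}b$ only on
runs on which the chain stops in a won configuration with reward at most~$B$.
By~(i), the value is infinite.
\qed
\end{proof}

\subsection{A fully polynomial-time approximation scheme}

\begin{theorem}\label{thm:fptas}
Given an MDP~$\M$, a state~$s$, a quantitative quantile query $\varphi$ of any
type and a rational $\varepsilon\in(0,1]$, one can compute
$\hat r\in\N\cup\{\infty\}$ with
\[
\val_\varphi(s)\leq\hat r\leq(1+\varepsilon)\val_\varphi(s)
\]
in time polynomial in the binary size of the input and in~$1/\varepsilon$.
\end{theorem}

\begin{proof}
We first describe the gap test. It must accept if $V_r(s)\rhd p$, and acceptance
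must imply $V_{r+4w}(s)\rhd p$. Lemma~\ref{lem:round} is used in each case.

For $\ExP_{>p}$ and $\AllP_{>p}$, accept if $W>p+\gamma/2$. If $V_r(s)>p$, then
$V_{r+w}(s)>p+\gamma$ by Lemma~\ref{lem:above}, so the test accepts. Conversely,
acceptance implies $V_{r+3w}(s)>p$.

For $\ExP_{\geq p}$, accept if $W>p+\gamma/2$ or $W^\uparrow\geq p$. If
$V_r(s)\geq p$, then either $V_{r+w}(s)>p+\gamma$ and the first condition holds,
or the second holds by Lemma~\ref{lem:above}. Conversely, each condition implies
$V_{r+3w}(s)\geq p$.

For $\AllP_{\geq p}$, accept if $W\geq p-\gamma/2$ and the value of $(s,0)$ in
$\M_{r+3w}^\downarrow$ is finite. The latter is decidable in polynomial time by
Theorem~\ref{thm:upper}. If $V_r(s)\geq p$, both conditions hold, because the
counter does not overflow on paths of reward at most~$r$. Conversely, acceptance
implies $V_{r+3w}(s)\geq p-\gamma$, and then $V_{r+4w}(s)\geq p$ by
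Lemma~\ref{lem:below}.

Now let $\ell=\lceil4/\varepsilon\rceil$. If $V_0(s)\rhd p$, return~$0$.
Otherwise, run the test on the bound $B$ from Theorem~\ref{thm:upper}, and
return $\infty$ if it rejects. If it accepts, binary search on $\{0,\dots,B\}$,
with $0$ counted as rejected, finds an accepted number $r$ such that $r-1$ is
rejected. Then $r\leq\val_\varphi(s)\leq(1+\varepsilon)r$, and we return
$\lfloor(1+\varepsilon)r\rfloor$. This takes $O(\log B)$ tests.
\qed
\end{proof}

The dependence on $1/\varepsilon$ cannot be replaced by a polynomial dependence
on $\log(1/\varepsilon)$. Indeed, $\varepsilon<1/B$ yields the exact value, so
such an algorithm would contradict Theorem~\ref{thm:hard}.

\section{Conclusions}\label{sec:concl}

We have determined the complexity of quantitative quantile queries for
reward-bounded until properties in MDPs. All four types are \EXP-complete, even
with unit rewards, fair coins and a fixed threshold, and all four admit a fully
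polynomial-time approximation scheme.

Our lower bound uses nondeterminism in an essential way. For Markov chains, the
approximation scheme applies, but the complexity of exact evaluation remains
open between PP-hardness under Turing reductions~\cite{HK15} and the counting
hierarchy~\cite{HKL17}. Our MDPs also have a growing number of states, and we do
not know the complexity when this number is fixed.

\end{document}
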